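\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{A short proof of the F\"uredi--Kostochka--Luo theorem\\ on long Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\geq r+3\geq 6$. F\"uredi, Kostochka and Luo proved that an $r$-uniform
hypergraph on $n$ vertices whose Berge cycles are all shorter than $k$ has at most
\[ \frac{n-1}{k-2}\binom{k-1}{r} \]
edges, and they found all cases of equality. We give a short proof of both
statements. It uses neither Kopylov's structure theorem nor any substitute for it.
The only theorem quoted is K\H{o}nig's theorem on bipartite matchings, and the only
numerical estimate is $\binom{k-1}{r}\geq\binom{k-1}{2}$.
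\end{abstract}

\section{Definitions, Berge graphs and $K_m$-trees}

An {\em $r$-graph} $\cH$ consists of a finite nonempty vertex set $V(\cH)$ and
$e(\cH)$ distinct $r$-subsets of it, the {\em hyperedges}. Its {\em $2$-shadow}
$\partial_2\cH$ is the graph on $V(\cH)$ in which two vertices are adjacent when
some hyperedge contains both. We write $K_m^{(r)}$ for the complete $r$-graph on $m$
vertices, and $N_s(G)$ for the number of $s$-vertex cliques in a graph $G$.

\begin{definition}
Distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $f_1,\dots,f_\ell$ form
a {\bf Berge cycle} of length $\ell$ if $v_i,v_{i+1}\in f_i$ for each $i$, where
$v_{\ell+1}=v_1$.

A graph $G$ on $V(\cH)$ is a {\bf Berge graph} of $\cH$ if its edges can be assigned
distinct hyperedges of $\cH$, each containing the edge to which it is assigned. It is
{\bf largest} if no Berge graph of $\cH$ has more edges.
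\end{definition}

Thus a cycle in a Berge graph of $\cH$ gives a Berge cycle of the same length in $\cH$.

\begin{definition}
For $m\geq2$, a {\bf $K_m$-tree} is a connected graph all of whose blocks are copies
of $K_m$. A single vertex counts as a $K_m$-tree with no blocks.
\end{definition}

A $K_m$-tree on $n$ vertices has $(n-1)/(m-1)$ blocks. We need two more of its
properties.
\begin{itemize}
\item[(T1)] {\em Any two distinct vertices are joined by a path with at least $m$
vertices.} Indeed, a shortest path between them has at most two vertices in each
block, so its first edge can be replaced by a Hamiltonian path of the block
containing that edge.
\item[(T2)] {\em Two nonadjacent vertices have at most one common neighbor.} Indeed,
a $4$-cycle lies in one block, and the blocks are complete.
\end{itemize}

\section{Background}

The starting point is the following classical bound.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{th:EG}
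Let $k\geq3$. If all cycles of an $n$-vertex graph $G$ are shorter than $k$, then
$e(G)\leq (k-1)(n-1)/2$.
\end{thm}

Luo~\cite{Luo} extended this bound, and its companion for paths, from edges to
cliques. Ning and Peng~\cite{NP} then derived her bounds from those of Erd\H{o}s and
Gallai by comparing $N_{s+1}(G)$ with $N_s(G)$.

For hypergraphs, Gy\H{o}ri, Katona and Lemons~\cite{GKL} treated Berge paths, and
F\"uredi, Kostochka and Luo~\cite{FKL} treated Berge cycles of length at least
$k\geq r+3$. The latter authors found the exact maximum for every $n$ when
$k\geq r+4$ in~\cite{FKL2}. The cases $k\leq r+2$ were settled by other methods
in~\cite{EGMSTZ,GLSZ,KL}, and we do not consider them.

The work closest to ours is that of Gerbner, Methuku and Palmer~\cite{GMP}. They pass
from a hypergraph to a graph by a maximum matching, and then bound the number of
cliques by a multiple of the number of edges. In this way they reprove the bound
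of~\cite{GKL} for long Berge paths. They do not treat the family of all long cycles.
Their argument does extend to it, and with Luo's path theorem and
Theorem~\ref{th:EG} as inputs it would give the inequality of~\cite{FKL}, without the
description of the extremal hypergraphs.

\section{Main result: A short proof for long Berge cycles}

We prove the main theorem of~\cite{FKL} in full.

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL}]\label{th:main}
Let $r\geq3$ and $k\geq r+3$. If all Berge cycles of an $n$-vertex $r$-graph $\cH$
are shorter than $k$, then
\[ e(\cH)\leq\frac{n-1}{k-2}\binom{k-1}{r}. \]
Equality holds if and only if $\partial_2\cH$ is a $K_{k-1}$-tree and $\cH$ induces
$K_{k-1}^{(r)}$ on each of its blocks.
\end{thm}

The proof in~\cite{FKL} passes to a graph, splits it into blocks, saturates each
large block, and applies Kopylov's structure theorem~\cite{Kop}. The two outcomes of
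that theorem are handled by deleting vertices, with the help of a convexity estimate
and an inequality of Kruskal--Katona type. The case of equality is then traced
through these estimates.

Of these steps we keep only the passage to a graph. We show that every largest Berge
graph $G$ of $\cH$ satisfies
\[ e(\cH)\Big/\binom{k-1}{r}\ \leq\ e(G)\Big/\binom{k-1}{2}\ \leq\ \frac{n-1}{k-2}. \]
One rotation argument is behind both inequalities. It is applied to common
neighborhoods of cliques for the first, and to $G$ itself for the second. If $\cH$ is
extremal, then {\em every} largest Berge graph is a $K_{k-1}$-tree. Two such graphs
cannot differ by moving one edge, and this determines $\cH$.

The plan for the inequality is that of~\cite{GMP}, and the three lemmas below are
known. Each is credited where it appears and is proved in full. The contribution of
this note is to reduce them to a few lines each, to combine them for long cycles, and
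to obtain the extremal hypergraphs by the exchange argument just described.

Section~\ref{sec:konig} passes from $\cH$ to a graph, Section~\ref{sec:graphs}
contains the two facts about graphs, and Section~\ref{sec:proof} proves
Theorem~\ref{th:main}.

\section{Largest Berge graphs, a consequence of K\H{o}nig's Theorem}\label{sec:konig}

K\H{o}nig's Theorem~\cite{Konig} states that in a finite bipartite graph, the maximum
size of a matching equals the minimum size of a {\em cover}, that is, of a set of
vertices meeting every edge. It gives at once the following reduction, which was
proved in equivalent forms in~\cite{FKL} and~\cite{GMP}.

\begin{lem}\label{le:konig}
Every largest Berge graph $G$ of an $r$-graph $\cH$ has a subgraph $B$ such that
\[ e(\cH)\leq e(G)-e(B)+N_r(B). \]
\end{lem}

\begin{proof}
Form a bipartite graph by joining each hyperedge of $\cH$ to the pairs of vertices
that it contains. An assignment of hyperedges to the edges of $G$ is a maximum
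matching in it. So there is a cover of size $e(G)$, consisting of a set $\cA$ of
hyperedges and the edge set of a graph $B$ on $V(\cH)$. The $e(G)$ matching edges are
disjoint and each meets the cover, so every member of the cover is matched. Hence
$B\subseteq G$. A hyperedge outside $\cA$ has all its pairs in the cover, so it is an
$r$-clique of $B$. Thus $e(\cH)\leq|\cA|+N_r(B)$, where $|\cA|=e(G)-e(B)$.
\end{proof}

\section{The Erd\H{o}s--Gallai Theorem and one inequality}\label{sec:graphs}

The first lemma is Theorem~\ref{th:EG} with its extremal graphs. The bound is proved
by a textbook rotation argument (see~\cite[Section~8.4]{West}), which to our
knowledge goes back to Woodall~\cite{Woodall}.

\begin{lem}\label{le:EG}
Let $m\geq2$, and let $G$ be a graph on $n\geq1$ vertices with no cycle longer than
$m$. Then $e(G)\leq m(n-1)/2$. If equality holds, then $G$ is a $K_m$-tree.
\end{lem}

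\begin{proof}
We use induction on $n$. Both claims are clear if $G$ has no edges. Otherwise, among
all longest paths choose $v_1\dots v_p$ so that $d:=\deg(v_1)\geq1$ is as large as
possible. Let $W$ be the set of its first $\min\{m,p\}$ vertices. Then
$N(v_1)\subseteq W$, since any other neighbor would give a longer path or a cycle
longer than $m$. Hence
\[ S:=\{v_i: v_1v_{i+1}\in E(G)\} \]
is a proper subset of $W$ of size $d$. For $v_i\in S$, the path
$v_iv_{i-1}\dots v_1v_{i+1}\dots v_p$ is also longest, and its first $|W|$ vertices
again form $W$. So $N(v_i)\subseteq W$ and $\deg(v_i)\leq d$. Therefore the number of
edges meeting $S$ is
\begin{equation}\label{eq:S}
\frac12\sum_{v\in S}\bigl(\deg(v)+|N(v)\setminus S|\bigr)
\leq\frac d2\bigl(d+(m-d)\bigr)=\frac{md}{2}.
\end{equation}
By induction $e(G-S)\leq m(n-d-1)/2$, and the bound follows.

Suppose that equality holds. Then $G-S$ is a $K_m$-tree by induction, and
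by~\eqref{eq:S} each $v\in S$ has degree $d$ and exactly $m-d\geq1$ neighbors in
$G-S$. By (T1), two such neighbors would put $v$ on a cycle longer than $m$. So
$d=m-1$, $|W|=m$, and $N(v)=W\setminus\{v\}$ for all $v\in S$. Thus $G$ is obtained
from $G-S$ by attaching a $K_m$ at the single vertex of $W\setminus S$.
\end{proof}

The second lemma is due to Ning and Peng~\cite{NP}. We replace their induction over
vertex neighborhoods by a direct double count.

\begin{lem}\label{le:cliques}
Let $2\leq r\leq m$. If a graph $G$ has no cycle longer than $m$, then
\[ N_r(G)\Big/\binom mr\leq e(G)\Big/\binom m2. \]
\end{lem}

\begin{proof}
Let $2\leq s<m$. For an $(s-1)$-clique $K$, let $F_K$ be the subgraph induced by the
common neighbors of $K$, and let $F_K^+$ be the subgraph induced by these and one
vertex of $K$. A cycle of length $\ell$ in $F_K^+$ contains a path of $F_K$ with
$\ell-1$ vertices. This path closes through all of $K$ to a cycle of length
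$\ell+s-2$ in $G$, so $\ell\leq m-s+2$. Lemma~\ref{le:EG}, applied to $F_K^+$, gives
$e(F_K)+|V(F_K)|\leq(m-s+2)|V(F_K)|/2$, that is,
\[ 2e(F_K)\leq(m-s)|V(F_K)|. \]
Sum this over all $K$. Since $\sum_K e(F_K)=\binom{s+1}{2}N_{s+1}(G)$ and
$\sum_K|V(F_K)|=sN_s(G)$, we get
\[ (s+1)N_{s+1}(G)\leq(m-s)N_s(G). \]
As $(s+1)\binom m{s+1}=(m-s)\binom ms$, the ratio $N_s(G)/\binom ms$ is nonincreasing
for $2\leq s\leq m$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}, the bound and the extremal hypergraphs}
\label{sec:proof}

\begin{proof}
Put $m:=k-1$ and $\rho:=\binom mr/\binom m2$. Since $2\leq r\leq m-2$, we have
$\rho\geq1$. Let $G$ be any largest Berge graph of $\cH$, and take $B\subseteq G$ from
Lemma~\ref{le:konig}. Neither $G$ nor $B$ has a cycle longer than $m$. Applying
Lemma~\ref{le:cliques} to $B$ and Lemma~\ref{le:EG} to $G$, we obtain the required
bound:
\begin{equation}\label{eq:chain}
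e(\cH)\ \leq\ e(G)-e(B)+\rho\,e(B)\ \leq\ \rho\,e(G)\ \leq\ \rho\,\frac{m(n-1)}2
\ =\ \frac{n-1}{m-1}\binom mr.
\end{equation}

Suppose that $\cH$ attains the bound. By~\eqref{eq:chain} and Lemma~\ref{le:EG},
every largest Berge graph of $\cH$ is a $K_m$-tree. Fix one of them, $G$, with an
assignment of hyperedges to its edges. We claim that $G=\partial_2\cH$. If not, some
hyperedge $f$ contains a pair $uv\notin E(G)$. Then $f$ is assigned to some edge $xy$
of $G$, since otherwise $G+uv$ would be a larger Berge graph. Assigning $f$ to $uv$
instead shows that $G-xy+uv$ is also a largest Berge graph, hence a $K_m$-tree. But
in this graph $x$ and $y$ are nonadjacent, and the other $m-2\geq2$ vertices of their
block in $G$ are still common neighbors. This contradicts (T2). So
$\partial_2\cH=G$ is a $K_m$-tree.

Finally, whenever $\partial_2\cH$ is a $K_m$-tree, each hyperedge is a clique in it,
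and so lies in exactly one of its $(n-1)/(m-1)$ blocks. A block contains at most
$\binom mr$ hyperedges. Hence such an $\cH$ attains the bound if and only if it
induces $K_m^{(r)}$ on every block.
\end{proof}

\end{document}
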